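\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem*{ques}{Question}

\newcommand{\claim}[1]{\par\medskip\noindent\underline{#1}:\ }

\begin{document}

\title{Compact spaces that cleave over a linear order are orderable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a compact Hausdorff space $X$ is linearly orderable provided that for every partition $X = A \cup B$, some continuous map into a linearly ordered space sends $A$ and $B$ to disjoint sets. That is, every compactum cleavable over a linearly ordered topological space is itself such a space. This answers a question of Arhangel'skii. The proof is in ZFC and puts no restriction on the size of $X$ or on the target order.
\end{abstract}

\maketitle

\section{Introduction}

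Let $X$ and $L$ be topological spaces. A continuous map $h: X \rightarrow L$ \emph{cleaves} a set $A \subseteq X$ if $h(A) \cap h(X \setminus A) = \emptyset$, and $X$ is \emph{cleavable over $L$} if each of its subsets is cleaved by some such map. We are interested in the case when $X$ is a \emph{compactum} (a compact Hausdorff space) and $L$ is a \emph{LOTS} (a linear order with its order topology).

If $X$ embeds in $L$, then one map cleaves every set. In general the map depends on the set, and it may be far from injective. For instance, every finite space is cleavable over the two-point order. Still, cleavability is a real restriction. In the one-point compactification of an uncountable discrete space, the point at infinity is not cleaved by any map into a LOTS.

Arhangel'skii proved that a compactum cleavable over $\mathbb{R}$ embeds in $\mathbb{R}$; see his survey \cite{Arh}. He asked whether an infinite compactum cleavable over an arbitrary LOTS $L$ must embed in $L$, and whether it must at least be a LOTS; see \cite{LevOrd}. The first question has a negative answer, and counterexamples can be found in \cite{LevThesis}. Our main result is a positive answer to the second.

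\begin{thm}\label{main}
Let $X$ be a compactum each of whose subsets is cleaved by a continuous map into some LOTS. Then the topology of $X$ is the order topology of a linear order on $X$.
\end{thm}

The closest earlier result is due to Buzyakova \cite{Buz}, who proved that a \emph{continuum} (a connected compactum) cleavable over a LOTS $L$ embeds in $L$. Without connectedness, the answer was known for particular targets. Levine showed that an infinite compactum cleavable over an ordinal is homeomorphic to an ordinal \cite{LevOrd}. She also obtained orderability when $L$ is separable and some continuous map $X \rightarrow L$ is injective off a scattered set \cite{LevScat}.

Letting the LOTS vary with the subset, as we do in Theorem \ref{main}, changes nothing, since all the orders involved can be placed in one ordered sum. In particular Buzyakova's theorem applies, and every continuum in $X$ is a LOTS. We will also need to know how these continua sit in $X$. For separable targets, compare \cite[Section 3]{LevScat}.

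\begin{thm}\label{comp}
Let $X$ be as in Theorem \ref{main}. If $C \subseteq X$ is a continuum, then every point of $C$ other than its endpoints lies in the interior of $C$ in $X$. Given two disjoint closed subsets of $X$, only finitely many components of $X$ meet both.
\end{thm}

The proof of Theorem \ref{main} compares the orders that different cleaving maps induce near a given point. The central step is a parity argument involving three such maps, which shows that $X$ cannot be approached from three directions at a suitably generic place. It depends on having a left and a right, and we do not know whether the theorem has an analogue for the following larger class.

\begin{ques}
If each subset of a compactum $X$ is cleaved by a continuous map into a monotonically normal space, must $X$ be monotonically normal?
\end{ques}

We fix some terminology. From now on $X$ is a nonempty space as in Theorem \ref{main}. An \emph{order map} is a continuous map from a closed subset of $X$ onto a compact LOTS. A compact subspace of a LOTS carries its own order topology, so each subset of $X$ is cleaved by an order map on $X$. We often describe a set by coloring its points red and all other points blue. Each value of a cleaving map then has a color as well. A set \emph{splits} $K$ if it contains some but not all points of $K$.

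For an order map $g$ we write $\{g < t\}$ for $\{x : g(x) < t\}$, and so on. The \emph{left} and \emph{right limit sets} of the fiber $g^{-1}(t)$ are
\[
\Lambda^-_g(t) = \overline{\{g<t\}} \cap g^{-1}(t), \qquad \Lambda^+_g(t) = \overline{\{g>t\}} \cap g^{-1}(t).
\]
By compactness, $\Lambda_g^-(t)$ is nonempty exactly when $t$ is a limit from the left. In that case each of its neighborhoods contains $\{s < g < t\}$ for some $s<t$. Statements about one side are also used in their mirror form.

We use two classical facts. If no component of a compactum meets both of the closed sets $F$ and $G$, then some clopen set contains $F$ and misses $G$. And a first countable compactum has at most $2^{\aleph_0}$ points (Arhangel'skii). Both can be found in \cite{Eng}.

\section{Proof of Theorem 1}

We use Theorem \ref{comp} freely. Its proof in the next section is independent of this one.

The order on $X$ will be built in $\omega$ steps, by cutting $X$ into a linearly ordered family of closed pieces, cutting each piece again, and so on. In Claims 1--6 we find a class of cuttings that can always be continued. The rest of the proof shows that the pieces can be made to shrink to points.

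For each $x \in X$ fix an order map $e_x$ on $X$ that cleaves $\{x\}$. The preimages under $e_x$ of the neighborhoods of $e_x(x)$ form a base at $x$.

\claim{Claim 1} Let $g$ be an order map and $t$ a limit from the left in its range. If the left cofinality of $t$ is countable, then $|\Lambda_g^-(t)| \leq 2^{\aleph_0}$. Otherwise $\Lambda^-_g(t)$ is finite.

\begin{proof}
In the first case $\{g<t\}$ is a union of compact sets $C_n$, $n \in \omega$. Let $F$ be its closure and let $x \in \Lambda_g^-(t)$. The compact sets $e_x(C_n)$ miss $e_x(x)$, and their union is dense in $e_x(F)$. Hence $e_x(x)$ does not have uncountable cofinality from either side in $e_x(F)$. So $\Lambda^-_g(t)$ is first countable, and the bound follows.

In the second case, suppose that $\Lambda^-_g(t)$ is infinite. Let $x$ be an accumulation point of a countably infinite subset of it. There are $x_n \in \Lambda^-_g(t)$ such that $e_x(x_n)$ converges strictly monotonically to $e_x(x)$, say from the left. The sets $B_n = \{e_x(x_n) \leq e_x \leq e_x(x)\}$ decrease to $\{x\}$. Since $B_n$ is a neighborhood of $x_{n+1}$, its image under $g$ is closed and cofinal below $t$. The cofinality of $t$ is uncountable, so these images have a common point $s < t$. Then $g^{-1}(s)$ meets every $B_n$ and so contains $x$, a contradiction.
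\end{proof}

An \emph{arm} at $x$ is a closed set containing $x$ as a non-isolated point. We call two arms at $x$ \emph{disjoint} if they meet only in $x$. An arm $R$ is \emph{short} if $x$ has countable character in $R$. It is \emph{long} if some order map $e$ on $R$ has a strict maximum at $x$, and $e(x)$ has uncountable cofinality. An arm that carries an order map with a strict extremum at $x$ is either short or long. An arm contained in a long arm is long.

Suppose that $R$ is long, witnessed by $e$ with cofinality $\kappa$, and let $h$ be an order map defined on $R$.
\begin{itemize}
\item[$(\dagger)$] If $x$ is in the closure of $R \cap \{h < h(x)\}$, then there are $y_\xi \in R$, $\xi<\kappa$, such that $e(y_\xi)$ and $h(y_\xi)$ increase strictly to $e(x)$ and $h(x)$ respectively.
\end{itemize}
Indeed, some $\kappa$-sequence in $R \cap \{h<h(x)\}$ converges to $x$, and we can thin it out using the regularity of $\kappa$. Observe that the closure of $\{y_\xi : \xi < \kappa\}$ is a long arm on which $h$ has a strict maximum at $x$.

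\claim{Claim 2} Let $R_1$ and $R_2$ be disjoint long arms at $x$. Then no arm at $x$ is disjoint from both. Moreover there is an order map $h$ on $X$ such that $x$ is isolated in its fiber, and both $\{h \leq h(x)\}$ and $\{h \geq h(x)\}$ are arms.

\begin{proof}
Let $e_i$ witness that $R_i$ is long. Fix a continuous increasing sequence $(s^i_\alpha)_{\alpha<\kappa_i}$ converging to $e_i(x)$, with $\kappa_i$ regular. Choose stationary, co-stationary sets $E_i \subseteq \kappa_i$, disjoint if $\kappa_1 = \kappa_2$. Color red the point $x$ and the fibers $e_i^{-1}(s^i_\alpha)$ for $\alpha \in E_i$. Let $h$ be a cleaving map.

Blue points of $R_i$ accumulate at $x$, so $(\dagger)$ or its mirror image gives a sequence $(y^i_\xi)$ in $R_i$. For limit $\delta<\kappa_i$ let $u^i_\delta = \lim_{\xi \to \delta} h(y_\xi^i)$. For club many $\delta$ we have $\lim_{\xi \to \delta} e_i(y^i_\xi) = s^i_\delta$. For these $\delta$ the value $u^i_\delta$ is attained on $e_i^{-1}(s^i_\delta)$, and so is red exactly when $\delta \in E_i$. If the two sequences approached $h(x)$ from the same side, we would have $\kappa_1 = \kappa_2$ and $u^1_\delta = u^2_\delta$ on a club. This is impossible for $\delta \in E_1$. So they approach from opposite sides.

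The image of a third disjoint arm would be a closed set accumulating at $h(x)$, and blue except at $h(x)$. For some $i$ it would contain $u^i_\delta$ for club many $\delta$. But some of these values are red. This proves the first assertion.

Finally, $h$ has a strict maximum at $x$ on one long arm and a strict minimum on another. By the first assertion, applied to these two arms, the fiber of $x$ is not an arm.
\end{proof}

Next we describe the points that can be put first in an ordering. Let $F$ be closed and $x \in F$. We call $x$ an \emph{end} of $F$ if one of the following holds.
\begin{itemize}
\item[(E1)] Some nondegenerate continuum with endpoint $x$ is a neighborhood of $x$ in $F$.
\item[(E2)] $\{x\}$ is a component of $F$, and $x$ has countable character in $F$.
\item[(E3)] $\{x\}$ is a component of $F$, and $F$ contains no two disjoint arms at $x$.
\end{itemize}
Being an end depends only on a closed neighborhood of $x$ in $F$. An end of $F$ is also an end of each closed subset that contains it. (For (E1), note that the least point of any compact LOTS satisfies one of the three conditions.)

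Suppose that some arm at $x$ meets $F$ only in $x$, and let $C$ be the component of $x$ in $F$. If $C = \{x\}$, put $T(F,x) = \{x\}$. Otherwise $x$ is an endpoint of $C$ by Theorem \ref{comp}, and we let $T(F,x)$ be $C$ without its other endpoint.

\claim{Claim 3} Suppose that some arm at $x$ meets the closed set $F$ only in $x$. Then $x$ is an end of $F$ in each of the following cases.
\begin{itemize}
\item[(a)] Some order map on $F$ cleaves $T(F,x)$ and attains its minimum at $x$.
\item[(b)] The arm is a continuum with endpoint $x$, and $\{x\}$ is a component of $F$.
\end{itemize}

\begin{proof}
(a) Let $h$ be the map and $C$ the component of $x$ in $F$. Suppose that $C$ has another endpoint $m$. Then every value in $[h(x), h(m))$ is attained on $C \setminus \{m\}$. So $\{h<h(m)\} \subseteq C$, and (E1) holds. If $C = \{x\}$, then the minimum is strict. Either (E2) holds, or $F$ is a long arm and Claim 2 gives (E3).

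(b) Let the continuum be $[x,m]$, and let $h$ cleave $[x,m)$, with $h(m) < h(x)$. All values in $(h(m), h(x)]$ are red. So on a closed neighborhood of $x$ in $F$, the map $h$ has a strict minimum at $x$. Apply (a).
\end{proof}

We call an order map \emph{tame} if each of its limit sets has at most one point. These points, when they exist, are the \emph{left mark} and the \emph{right mark} of their fiber. A \emph{decomposition} of a closed set $F$ is a tame order map on $F$ such that for every fiber $Q$ with more than one point:
\begin{itemize}
\item[(D1)] each mark of $Q$ is an end of $Q$;
\item[(D2)] if $Q$ has both marks and they lie in one component of $Q$, then $Q$ is a continuum and the marks are its two endpoints.
\end{itemize}
We refer to the fibers of a decomposition as its \emph{pieces}, and think of them as linearly ordered. Limit sets shrink under restriction, and ends remain ends. It follows that the restriction of a decomposition to a closed subset is a decomposition.

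\claim{Claim 4} If $x$ is an end of $F$ and $\{x\}$ is a component of $F$, then $F$ has a decomposition whose first piece is $\{x\}$.

\begin{proof}
The relatively clopen neighborhoods of $x$ form a base at $x$. If $x$ has countable character, cut $F \setminus \{x\}$ into finitely many clopen pieces, or into a sequence of them converging to $x$.

Otherwise (E3) holds, so only one side of $e_x$ gives an arm in $F$. This arm is long, say of cofinality $\kappa$. So there is a strictly decreasing base $(U_\alpha)_{\alpha<\kappa}$ at $x$ of proper clopen subsets of $F$. Let $\pi(x) = \kappa$, and for $y \neq x$ let $\pi(y)$ be the least $\alpha$ with $y \notin U_\alpha$. Then $\pi$ is an order map onto $\kappa+1$.

Color $x$ red. For each limit $\delta<\kappa$, if $\Lambda^-_\pi(\delta)$ has several points, color one of them red. If it has a single point $\ell$, color $T(\pi^{-1}(\delta), \ell)$ red. Let $h$ be a cleaving map. Blue points of $F$ accumulate at $x$. By $(\dagger)$, after reversing $h$ if necessary, it has a strict maximum at $x$ on some arm in $F$. By (E3) the same is true on some $U_{\alpha_0}$.

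For $\alpha_0 < \alpha<\kappa$, the maximum of $h$ on the compact set $\{\alpha_0 < \pi \leq \alpha\}$ is below $h(x)$. It is therefore below all values of $h$ on some $U_\beta$. Hence there is a club $Z$ of limit ordinals $\delta > \alpha_0$ such that
\[
\alpha_0 < \pi(y) < \delta \leq \pi(z) \quad \Longrightarrow \quad h(y) < h(z).
\]
For $\delta \in Z$, the minimum of $h$ on $\pi^{-1}(\delta)$ is thus attained at every point of $\Lambda^-_\pi(\delta)$. So this set is monochromatic, and hence a single point. That point is an end of $\pi^{-1}(\delta)$ by Claim 3(a).

Take as pieces the fibers over the limit points of $Z$, including $\kappa$, together with the clopen sets $\{\pi \leq \min Z\}$ and $\{\delta < \pi \leq \delta'\}$ for consecutive $\delta<\delta'$ in $Z$. Then reverse the order.
\end{proof}

\claim{Claim 5} For each component $C$ of $X$, there is a decomposition of $X$ in which every point of $C$ is a piece.

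\begin{proof}
Suppose that $C = \{x\}$. By Claim 4 we may assume that $x$ is not an end of $X$. If only one side of $e_x$ is an arm, then that arm is long and contains two disjoint arms. So either $e_x$ or the map from Claim 2 is an order map $h$ for which both sides are arms and $x$ is isolated in its fiber. Let $U$ be a clopen set meeting that fiber in $\{x\}$. Then $X$ is the union of the disjoint arms $U \cap \{h \leq h(x)\}$ and $(X \setminus U) \cup \{h \geq h(x)\}$. By Claim 3(a), applied within $U$, the point $x$ is an end of each. Apply Claim 4 to both, reverse one decomposition, and join them at $\{x\}$.

Suppose that $C = [m,m']$ is nondegenerate. Then $X \setminus (m,m')$ is closed, and has $\{m\}$ and $\{m'\}$ as components. Divide it into relatively clopen sets $F \ni m$ and $F' \ni m'$. By Claims 3(b) and 4, $F$ has a decomposition ending with $\{m\}$ and $F'$ has one beginning with $\{m'\}$. Put the points of $(m,m')$ between them.
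\end{proof}

\claim{Claim 6} Let $\pi$ be a decomposition of $X$, and let $\sigma_Q$ be a decomposition of $Q$ for each piece $Q$. Then there is a decomposition $\pi'$ of $X$ such that $\pi(x)<\pi(y)$ implies $\pi'(x)<\pi'(y)$, and each piece of $\pi'$ lies in a piece of some $\sigma_Q$.

\begin{proof}
Fix $Q$ and write $\sigma = \sigma_Q$. We find a decomposition of $Q$ whose pieces lie in pieces of $\sigma$, such that a left mark $\ell$ of $Q$ forms the first piece and a right mark forms the last. If $Q$ is a point, or a continuum with its marks as endpoints, take the singletons. Otherwise (D2) lets us divide $Q$ into clopen parts containing at most one mark each. By symmetry it is enough to treat a part $F$ containing $\ell$.

Suppose that the component of $\ell$ is a nondegenerate continuum $[\ell,m]$. Then $F \setminus [\ell,m)$ is closed, and has $m$ as an end by Claim 3(b). We can treat this set with $m$ in place of $\ell$, and put the points of $[\ell,m)$ in front. So we may assume that $\{\ell\}$ is a component.

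If (E2) holds, apply $\sigma$ within each of the clopen pieces from the proof of Claim 4. If not, then (E3) holds. Let $t = \sigma(\ell)$, and consider the traces on $F$ of $\overline{\{\sigma<t\}}$, $\sigma^{-1}(t)$ and $\overline{\{\sigma>t\}}$. Any two share at most one point. So only one is an arm at $\ell$, and it contains a clopen neighborhood $U$ of $\ell$ in $F$. If it is the middle set, decompose $U$ by Claim 4. Otherwise $\{\ell\}$ is already an extreme piece of $\sigma|U$, and we reverse the order if needed. In both cases follow this with $\sigma|(F \setminus U)$.

Now order all the new pieces lexicographically, and let $\pi'$ be the resulting map. The only point of $Q$ in the closure of the earlier $\pi$-pieces is its left mark, which forms the first new piece in $Q$. The same holds on the right. Hence preimages of closed rays are closed, and $\pi'$ is continuous. Moreover a new piece with more than one point has the same limit sets in $X$ as it had in $Q$. So $\pi'$ is a decomposition.
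\end{proof}

Fix a sufficiently large regular cardinal $\chi$. By a \emph{model} we mean a countable elementary submodel of $H(\chi)$ containing $X$ and its topology. The following says that there are enough decompositions.

\claim{Main Claim} Let $M$ be a model. Let $F_0 \supseteq F_1 \supseteq \ldots$ be closed sets, each belonging to $M$, with more than one common point. Then $M$ contains a decomposition of some $F_k$ that is not constant on any $F_n$, $n \geq k$.

\medskip

Let us first see that this gives the theorem. We define decompositions $\pi_n$ of $X$, beginning with a constant map $\pi_0$. To each piece $Q$ of $\pi_n$ attach a model $M_Q \ni Q$ that includes the models attached to its ancestors. List in type $\omega$ the decompositions in $M_Q$ whose domain contains $Q$. Fix a map $n \mapsto (j_n,i_n)$ onto $\omega \times \omega$ with $j_n \leq n$. For a piece $Q$ of $\pi_n$, let $\sigma_Q$ be the restriction to $Q$ of entry $i_n$ in the list of its ancestor at level $j_n$. Obtain $\pi_{n+1}$ from Claim 6.

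Suppose that two points lie in a common piece $F_n$ of $\pi_n$ for every $n$. The union $M$ of the models attached to these pieces is a model. By construction, each decomposition in $M$ of any $F_k$ is constant on some $F_n$. This contradicts the Main Claim. So we get a linear order on $X$ by declaring $x<y$ when $\pi_n(x)<\pi_n(y)$ for some $n$. Its open rays are open in $X$. The order topology is Hausdorff and $X$ is compact, so the two topologies agree.

\medskip

It remains to prove the Main Claim. Fix a model $M$. A \emph{class} is an equivalence class of the relation that identifies two points of $X$ when every continuous real-valued function in $M$ agrees on them. This relation is due to Bandlow and Dow; see \cite{Eis}. By Urysohn's lemma, a class cannot meet two disjoint closed sets in $M$. By compactness, each class $K$ has a base of closed neighborhoods belonging to $M$. We write
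\[
B(K) = K \cap \overline{X \cap M}.
\]
Every open set containing $B(K)$ contains $V \cap M$ for some closed neighborhood $V \in M$ of $K$. Recall also that countable members of $M$ are subsets of $M$.

Let $L \in M$ be a compact LOTS. Call an interval $[a,b] \subseteq L$, with $a \leq b$, \emph{generic} if it contains no element of $M$, and $L \cap M$ accumulates at $a$ from the left and at $b$ from the right. Such cuts are familiar from the work of Ishiu and Moore on $\sigma$-scattered orders \cite{IM}. They have the following property.
\begin{itemize}
\item[(G)] A subset $R \in M$ of $L$ that meets a generic interval $[a,b]$ accumulates at $a$ from the left and at $b$ from the right.
\end{itemize}
For if $s<a$ is in $M$, then $\inf\{r \in R : r>s\}$ is in $M$ and at most $b$. It is therefore less than $a$.

\claim{Claim 7} For each compact LOTS $L \in M$ there is a set $S \subseteq L$ in $M$, with empty interior, such that $a \in S$ and $b \notin S$ for every generic interval $[a,b]$ with $a<b$.

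\begin{proof}
In $M$, enumerate $L$ by ordinals, and let $L_\alpha$ be the set of points of index below $\alpha$. Put $t \in S$ if for some $\alpha$, the point $t$ is in the closure of $L_\alpha$ but not in the closure of $\{p \in L_\alpha : p \geq t\}$. The point of least index in a nonempty open set is not in $S$.

Let $\xi$ be the least index of a point of $[a,b]$. Suppose that $L_\xi$ misses $[s,a)$ for some $s<a$ in $M$. The set of $p \geq s$ that have the least index in $[s,p]$ is in $M$ and meets $[a,b]$. By (G) it contains an infinite increasing sequence. The indices decrease along this sequence, which is absurd. So $L_\xi$ accumulates at $a$ from the left, and likewise at $b$ from the right. Thus $\alpha = \xi$ puts $a$ in $S$. No $\alpha \geq \xi$ puts $b$ in $S$. Neither does any $\alpha<\xi$, since then $L_\alpha$ misses $[a,b]$.
\end{proof}

In Claims 8--12, $K$ is any class that has more than one point and no point in $M$.

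\claim{Claim 8} Let $h \in M$ be an order map on a closed neighborhood of $K$. Either $h(K)$ is a single element of $M$, or $h(K)$ lies in a generic interval $[a,b]$. In the second case $B(K)$ is contained in $\Lambda_h^-(a) \cup \Lambda_h^+(b)$ and meets both of these sets.

\begin{proof}
We first show that there are no $y \in K$ and $t \in M$ with $h(y)<t$ and $[h(y),t) \cap M = \emptyset$. Such a $t$ would be a limit from the left of uncountable cofinality. So $\Lambda^-_h(t)$ would be finite by Claim 1, and hence contained in $M$. For each closed neighborhood $V \in M$ of $K$, the supremum of $h$ on $V \cap \{h<t\}$ is in $M$, and so equals $t$. Thus every such $V$ meets $\Lambda^-_h(t)$. Then so does $K$, a contradiction. The mirror statement holds too.

The convex hull of $h(K)$ contains at most one element of $M$, since $K$ cannot meet both $\{h \leq s\}$ and $\{h \geq s'\}$ for $s<s'$ in $M$. If it contains one, then $h(K)$ is that element by the first paragraph. If it contains none, let $a$ be the supremum of the elements of $M$ below it and $b$ the infimum of those above it. By the first paragraph $a,b \notin M$, so $[a,b]$ is generic.

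Points of $M$ are mapped outside $[a,b]$, so $B(K) \subseteq \Lambda_h^-(a) \cup \Lambda_h^+(b)$. Let $V \in M$ be a closed neighborhood of $K$ and let $s<a$ be in $M$. By (G) and elementarity, $V \cap M$ meets $\{s<h<a\}$. By compactness $B(K)$ meets $\Lambda_h^-(a)$, and similarly it meets $\Lambda^+_h(b)$.
\end{proof}

Claim 1 has the following consequence for an order map $h \in M$.
\begin{itemize}
\item[$(*)$] If $t$ has countable left cofinality, then each point of $\Lambda^-_h(t)$ is separated from each other point of $h^{-1}(t)$ by a set in $M$.
\end{itemize}
Here $t$ need not be in $M$. To see this, choose in $M$ a function $c: X \rightarrow 2^\omega$ that is injective and nonzero on each such limit set, and zero elsewhere. The sets $\{x : c(x)(n) = 1\}$ are as required.

\claim{Claim 9} Some order map $g \in M$ on $X$ is not constant on $K$.

\begin{proof}
Suppose not. Then no set in $M$ splits $K$, since it is cleaved by a map in $M$. By Claim 8 and $(*)$, the value on $K$ of each order map $h \in M$ on $X$ must belong to $M$. Taking fibers of cleaving maps, we get:
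\begin{itemize}
\item[$(**)$] If $A \in M$ meets $K$, then $K \subseteq G \subseteq A$ for some closed $G \in M$.
\end{itemize}

Let $D \in M$ be a set of least cardinality with $K \subseteq \overline{D}$. It is infinite. Let $\kappa = \operatorname{cf} |D|$. In $M$, write $D$ as an increasing union of sets $D_\alpha$, $\alpha<\kappa$, of smaller cardinality. Put $Y_\alpha = \overline{D_\alpha}$ and $Y = \bigcup_\alpha Y_\alpha$. By minimality and $(**)$, $K$ misses $Y_\alpha$ for every $\alpha \in M$.

If $\kappa = \omega$, then $(**)$ gives a closed $G \in M$ that contains $K$ and misses $Y$. There is a continuous $\varphi: X \rightarrow [0,1]$ in $M$ that vanishes on $G$ and is positive on $Y$. Then $K \subseteq \Lambda_\varphi^+(0)$. By $(*)$ some set in $M$ splits $K$, a contradiction.

So $\kappa>\omega$. Each neighborhood of $K$ meets $D \cap M$, and this countable set lies in some $D_\alpha$. Hence $K$ meets $Y$. For $y \in Y$ let $\rho(y)$ be the least $\alpha$ with $y \in Y_\alpha$. In $M$, partition $\kappa$ into two sets, each containing stationarily many ordinals of cofinality $\omega$. For one of them, say $E$, we have $K \subseteq \rho^{-1}(E)$.

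Let $\mathcal{P}_0$ be the family of nonempty compact subsets of $\rho^{-1}(E)$. Let $\mathcal{P}_{\xi+1}$ consist of those $G \in \mathcal{P}_\xi$ such that, for every $\alpha<\kappa$, the set $G \setminus Y_\alpha$ contains a member of $\mathcal{P}_\xi$. Take intersections at limits, and let $\mathcal{P}$ be the eventual value.

We check that $\mathcal{P}$ is nonempty. By $(**)$ there are sets $G \in \mathcal{P}_0 \cap M$ containing $K$. Suppose one of them lies in $\mathcal{P}_\xi \setminus \mathcal{P}_{\xi+1}$, and choose it with $\xi$ least. Some $\alpha \in M$ witnesses its removal. By $(**)$ there is a closed $G' \in M$ with $K \subseteq G' \subseteq G \setminus Y_\alpha$. Then $G'$ was removed earlier, contrary to the choice of $\xi$.

Now take a model $M'$ containing $\mathcal{P}$ and $(Y_\alpha)_{\alpha<\kappa}$ such that $\delta = \sup(M' \cap \kappa) \notin E$. Let $\alpha_n \in M'$ increase to $\delta$. Choose a decreasing sequence $G_n \in \mathcal{P} \cap M'$ with $G_n \cap Y_{\alpha_n} = \emptyset$, and points $y_n \in G_n \cap M'$. Each $\rho(y_n)$ is in $M'$, so $y_n \in Y_\delta$. A cluster point $y$ of this sequence lies in $Y_\delta$ and in every $G_n$. Then $\rho(y) = \delta$, contradicting $G_0 \subseteq \rho^{-1}(E)$.
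\end{proof}

We come to the parity argument.

\claim{Claim 10} $B(K)$ has exactly two points.

\begin{proof}
Let $g$ be as in Claim 9. By Claim 8 it maps $B(K)$ onto the two endpoints of a generic interval. These have countable cofinality from the outside, since $M$ is countable. By $(*)$ and Claim 7, any two points of $B(K)$ are separated by a set in $M$.

Suppose that $B(K)$ has three points $y_1,y_2,y_3$. Then there is a partition $X = A_1 \cup A_2 \cup A_3$ in $M$ with $y_i \in A_i$. Let $h_i \in M$ cleave $A_i$, and let $J_i = [a_i,b_i]$ be the generic interval containing $h_i(K)$. By Claim 8, after reversing orders as needed, $h_i$ sends $B(K) \cap A_i$ to $b_i$ and the rest of $B(K)$ to $a_i$. So $B(K)$ lies in the open set
\[
\bigcup_i \Big( \{h_i > a_i\} \cap \bigcap_{j \neq i} \{h_j<b_j\} \Big).
\]
Choose a closed neighborhood $V \in M$ of $K$ such that $V \cap M$ lies in this set. Then $(J_1,J_2,J_3)$ has the following property.
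\begin{itemize}
\item[(P)] If $z \in V$ and $h_i(z) \notin J_i$ for all $i$, then $h_i(z)$ is above $J_i$ for exactly one $i$.
\end{itemize}
This is clear for $z \in M$. For any other $z$, there is an element of $M$ between $h_i(z)$ and $J_i$ for each $i$. So by elementarity some point of $V \cap M$ lies on the same sides of the three intervals as $z$.

Let $W$ be the set of $y_1' \in V$ for which there are $y_2',y_3' \in V$ and intervals $J_i' = [a_i',b_i']$ satisfying (P), with $h_i(y_i') = b_i'$ and $h_i(y_j') = a_i'$ for $j \neq i$. Then $W \in M$ and $y_1 \in W$. By (G) and elementarity there are such points and intervals in $M$ with $b_1' = h_1(y_1')<a_1$. Thus $J_1'$ is below $J_1$.

Apply (P) for the $J_i$ to $y_1'$. After exchanging the indices $2$ and $3$ if necessary, we get $a_2' = h_2(y_1')>b_2$. Thus $J_2'$ is above $J_2$. Apply (P) again, to $y_3'$. Since $h_2(y_3') = a_2'$ is above $J_2$, we get $b_3' = h_3(y_3')<a_3$. Thus $J_3'$ is below $J_3$. But now $h_i(y_1) \in J_i$ is above $J_i'$ for $i = 1,3$ and below it for $i = 2$. This contradicts (P) for the $J_i'$.
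\end{proof}

\claim{Claim 11} Let $g,h \in M$ be order maps on $X$ that are not constant on $K$, with generic intervals $[a,b]$ and $[a',b']$. After reversing $h$ if necessary, there is a neighborhood of $K$ on which
\[
g<a \iff h<a' \qquad \textrm{and} \qquad g>b \iff h>b'.
\]

\begin{proof}
By Claims 8 and 10 we may assume that $(g,h)$ takes just the values $(a,a')$ and $(b,b')$ on $B(K)$. So there is a closed neighborhood $V \in M$ of $K$ such that each point of $V \cap M$ has either $g<a$ and $h<a'$, or $g>b$ and $h>b'$. Suppose that $z \in V$ and $g(z)<a$. Choose $s \in M$ with $g(z)<s<a$. The maximum of $h$ on $V \cap \{g \leq s\}$ is attained at a point of $M$, and so is less than $a'$. Hence $h(z)<a'$. The other three implications are symmetric.
\end{proof}

\claim{Claim 12} If $g$ is as in Claim 9, with generic interval $[a,b]$, then $g^{-1}([a,b])$ is a union of finitely many classes.

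\begin{proof}
Let $K'$ be a class meeting $g^{-1}([a,b])$. It has no point $x \in M$. For if, say, $g(x)<a$, then $K'$ would meet both $\{g \leq g(x)\}$ and $\{g \geq s\}$ for some $s \in M$ with $g(x)<s<a$. By (G), the image of each closed neighborhood of $K'$ in $M$ contains $a$ and $b$, and hence so does $g(K')$. Thus Claims 8--11 apply to $K'$. In particular $K'$ lies in $g^{-1}([a,b])$ and meets $\Lambda_g^-(a)$. So it is enough to show that $\Lambda_g^-(a)$ is finite.

Suppose it is infinite. Take $S$ from Claim 7 for the range of $g$. Let $A \in M$ consist of one non-isolated point from each infinite set $\Lambda_g^-(t)$ with $t \in S$. Let $x$ be the point chosen for $t = a$, and let $K'$ be its class. Since $b \notin S$, the set $A$ splits $K'$. Apply Claim 11 to $K'$ and a map $h \in M$ that cleaves $A$. Each point of $\Lambda^-_g(a)$ near $x$ is in the closure of $\{h<a'\}$ but not in that set. So $h$ has the constant value $a'$ on a neighborhood of $x$ in $\Lambda^-_g(a)$. This neighborhood is split by $A$, a contradiction.
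\end{proof}

From here on we assume also that $K$ meets no component of $X$ that belongs to $M$. Fix $g$ and $[a,b]$ as in Claim 12. There is a closed neighborhood $P \in M$ of $K$ with $P \cap g^{-1}([a,b]) = K$. Put $P^- = P \cap \{g<a\}$ and $P^+ = P \cap \{g>b\}$.

A \emph{chart} is an order map $\pi \in M$, defined on a closed neighborhood of $K$ inside $P$, such that $\pi(x)<\pi(y)<\pi(z)$ whenever $x \in P^-$, $y \in K$ and $z \in P^+$. Thus $g|P$ is a chart. By Claim 11, every set in $M$ that splits $K$ is cleaved by a map in $M$ that restricts to a chart. For any chart $\pi$ the set $\pi(K)$ is convex and has preimage $K$, so it is a generic interval by Claim 8.

Our aim is to find a chart that is a decomposition. The next claim is the tool for improving charts.

\claim{Claim 13} Let $\pi$ be a chart, and let $A_1, \ldots, A_n \in M$ each split $K$. Then there are a chart $\pi'$ and maps $h_i$ cleaving $A_i$ such that for every fiber $F$ of $\pi'$:
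\begin{itemize}
\item[(a)] $F = \pi^{-1}([z,z'])$ for some $z \leq z'$;
\item[(b)] the left limit set of $F$ is $\Lambda_\pi^-(z)$ or empty, and its right limit set is $\Lambda^+_\pi(z')$ or empty;
\item[(c)] each $h_i|F$ attains its minimum at every point of the left limit set, and its maximum at every point of the right limit set.
\end{itemize}

\begin{proof}
Let $J = \pi(K)$. Choose maps $h_i \in M$ that cleave $A_i$ and restrict to charts. Choose a closed interval $I \in M$, with $J$ in its interior, such that each $h_i$ is a chart on $\pi^{-1}(I)$. Restrict $\pi$ to this set. Let $Z_0$ be the set of $t \in I$ such that, for all $i$,
\[
\pi(x)<t \leq \pi(y) \quad \Longrightarrow \quad h_i(x)<h_i(y).
\]
Then $Z_0 \in M$, and $Z_0$ contains the left endpoint of $J$.

No closed scattered set in $M$ meets $J$. Otherwise take one of least Cantor--Bendixson height. Its top level is finite, so it lies in $M$ and misses a closed interval in $M$ containing $J$. Intersecting with that interval lowers the height, a contradiction. Let $Z$ be the perfect kernel of $\overline{Z_0}$. If $Z$ missed $J$, it would miss a closed interval in $M$ containing $J$, and the trace of $\overline{Z_0}$ on that interval would be scattered. So $Z$ meets $J$.

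Identify $s<t$ in $I$ when $(s,t) \cap Z = \emptyset$. Since $Z$ has no isolated points, this defines an equivalence relation whose classes are closed intervals. Let $\pi'$ be $\pi$ followed by the quotient map. By (G), $Z$ accumulates at $J$ from both sides, so $\pi'$ is a chart. Properties (a) and (b) are immediate.

Let $x$ be in the left limit set of $F = \pi^{-1}([z,z'])$. Then $Z$ accumulates at $z$ from the left, and hence so does $Z_0$. So $h_i(x')<h_i(y)$ whenever $\pi(x')<z$ and $y \in F$. By continuity $h_i(x) \leq h_i(y)$. The right side is handled in the same way.
\end{proof}

We will always obtain the sets $A_i$ as follows. Take $S$ from Claim 7 for the range of $\pi$. Color a one-point fiber $\pi^{-1}(t)$ red exactly when $t \in S$. In every other fiber, color some nonempty proper subset red. Call such a coloring \emph{admissible}. It splits $K$: either $K$ contains a fiber with more than one point, or $S$ separates the two endpoints of $\pi(K)$.

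\claim{Claim 14} There is a tame chart whose range is totally disconnected.

\begin{proof}
Start with any chart. Any two pairs of points can be split by one set. So there is an admissible coloring in $M$ that splits every limit set with more than one point. Apply Claim 13 to it. The cleaving map is constant on each limit set of the new chart, so that chart is tame.

Next, whenever the two marks of a fiber lie in different components of the fiber, divide it into two relatively clopen parts, with the left mark in the first and the right mark in the second. Doing this in $M$ gives a tame chart $\pi$ in which the marks of each fiber lie in one component. Collapse each component of the range of $\pi$ to a point. The result is a tame order map in $M$ with totally disconnected range. To see that it is a chart, let $\pi(K) = [u,v]$. By symmetry we need only show that no interval $[s,u]$ with $s<u$ is connected.

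Suppose that one is. We may take $s \in M$. Every fiber over $[s,u]$ has a mark. Let $U$ be clopen in the domain of $\pi$. The set of $t \in [s,u]$ whose fiber has its marks in $U$ is clopen in $[s,u]$, because the fibers on either side of $t$ converge to the corresponding mark. Hence $U$ cannot contain $\pi^{-1}(s)$ and miss $\pi^{-1}(u)$. So some component $C$ of $X$ meets both of these fibers, and in particular meets $K$.

Choose $s' \in M$ with $s<s'<u$. Then $C$ meets the disjoint closed sets $\{\pi \leq s\}$ and $\{\pi \geq s'\}$, which are in $M$. Only finitely many components do so, by Theorem \ref{comp}. Thus $C \in M$, contrary to our assumption on $K$.
\end{proof}

\claim{Claim 15} There is a chart that is a decomposition.

\begin{proof}
Let $\pi$ be as in Claim 14. Choose three admissible colorings in $M$, subject to the following requirements on each fiber $Q$ with more than one point.
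\begin{itemize}
\item If $Q$ has a left mark $\ell$, then $A_1 \cap Q = T(Q,\ell)$.
\item If $Q$ has a right mark $r$, then $A_2 \cap Q = T(Q,r)$.
\item If $Q$ has both marks, and they lie in a component $C \neq Q$ of $Q$, then $A_3 \cap Q = C$.
\end{itemize}
Let $\pi'$ and $h_1,h_2,h_3$ be given by Claim 13. Then $\pi'$ is tame. Let $F = \pi^{-1}([z,z'])$ be one of its fibers with more than one point. Each component of $F$ lies in a single fiber of $\pi$, since the range of $\pi$ is totally disconnected.

We check (D2). If the marks of $F$ lie in one component $C$, then $z = z'$. The map $h_3$ attains its minimum and maximum over $F$ on $C$, so $h_3(C) = h_3(F)$. By the choice of $A_3$ this forces $C = F$. The marks are distinct because $h_3$ is not constant on $F$. They are endpoints by Theorem \ref{comp}.

We check (D1) for a left mark $\ell$. The argument for a right mark is symmetric, using $A_2$. Let $Q = \pi^{-1}(z)$. The arm $\overline{\{\pi<z\}}$ meets $F$ only in $\ell$. If $Q = \{\ell\}$, apply Claim 3(a) to $\pi|F$. Otherwise Claim 3(a), applied to $h_1|Q$, shows that $\ell$ is an end of $Q$. So we are done if $Q$ is a neighborhood of $\ell$ in $F$.

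In the remaining case $z<z'$, the point $\ell$ is also the right mark of $Q$, and $R = \{\ell\} \cup \pi^{-1}((z,z'])$ is an arm. In the coloring $A_1$ the point $\ell$ is red. Blue points of $R$ accumulate at $\ell$, since $S$ has empty interior. Recall that $h_1|F$ attains its minimum at $\ell$. If the component of $\ell$ were a nondegenerate continuum $[\ell,m]$, then the neighborhood $F \cap \{h_1<h_1(m)\}$ would be entirely red. So the component is $\{\ell\}$, and $Q \setminus \{\ell\}$ is blue.

If $Q$ is not an arm at $\ell$, then $R$ is a neighborhood of $\ell$ in $F$, and we apply Claim 3(a) to $\pi|R$. Suppose that $Q$ is an arm. Each of $Q$ and $R$ is short or long, as witnessed by $h_1$ and $\pi$ respectively. They are not both long, by Claim 2. Blue points accumulate at $\ell$ in both. So a short one gives $h_1(\ell)$ countable cofinality from the right in $h_1(F)$, while a long one gives it uncountable cofinality by $(\dagger)$. Hence both are short, and (E2) holds.
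\end{proof}

\noindent\emph{Proof of the Main Claim.} Let $K_0 = \bigcap_n F_n$. If $K_0$ meets a component of $X$ that belongs to $M$, then Claim 5 gives a decomposition in $M$ that is not constant on $K_0$. Its restriction to $F_0$ is as required. So assume that each component in $M$ misses $K_0$, and hence misses some $F_k$.

Suppose that a continuous real-valued function in $M$ is not constant on $K_0$. Then $K_0$ meets two disjoint closed sets $G, G' \in M$. The components meeting both $G$ and $G'$ are finite in number and so belong to $M$. Some $F_k$ misses all of them. Hence $M$ contains a partition of $F_k$ into two clopen pieces that separates $G \cap F_k$ from $G' \cap F_k$. This is the required decomposition.

Otherwise $K_0$ lies in a class $K$. Since $K$ meets every $F_k$, it misses every component in $M$, and so has no point in $M$. Let $\pi$ be the chart from Claim 15. Its domain contains some $F_k$. If $\pi$ were constant on some $F_n$ with $n \geq k$, the value would be an element of $M$ in the generic interval $\pi(K)$. So $\pi|F_k$ is as required. This proves the Main Claim, and with it Theorem \ref{main}. \qed

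\section{Proof of Theorem 2}

By Buzyakova's theorem, every component of $X$ is an ordered continuum, and every continuum in $X$ is a closed interval in a component. So for the first assertion we may take $C = [m,m']$ to be a component. Suppose toward a contradiction that some $x \in (m,m')$ is in the closure of $X \setminus C$. Choose $m<a<x<b<m'$, and a continuous surjection $\varphi: [m,a] \rightarrow [0,1]$ with $\varphi(a) = 0$.

Color red the interval $(a,b)$, the point $m'$, and those points of $[m,a]$ at which $\varphi$ is irrational. Everything else is blue, including $a$, $[b,m')$ and $X \setminus C$. Let $h$ be a cleaving map.

The set $h((a,b))$ is convex and red, while $h(x)$ is a limit of blue values. So $h(x)$ is an extreme point of this set, say its minimum. Then $h([a,b]) = [h(x),u]$ for some $u$, and $[h(x),u)$ is red. Since $a$ and $b$ are blue, $h(a) = h(b) = u > h(x)$.

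The set $h([b,m'))$ is convex and blue, and contains $u$. So it has no point below $u$. Its closure contains the red value $w = h(m')$. Hence $w>u$ and $[u,w)$ is blue.

Now $h([m,a])$ is a connected set containing $u$ and a red value. So it contains either $[v,u]$ for some $v \in [h(x),u)$, or $[u,w]$. In both cases it contains a nondegenerate closed interval that is monochromatic except for one endpoint. By the intermediate value theorem, some closed subinterval of $[m,a]$ is mapped onto that interval, with endpoints going to endpoints and interior to interior. This subinterval is also monochromatic except for one endpoint. But $\varphi$ is constant on any connected monochromatic subset of $[m,a]$, and hence on its closure. This is a contradiction.

For the second assertion, suppose that infinitely many components meet both of the disjoint closed sets $F$ and $G$. Let $\psi: X \rightarrow [0,1]$ be continuous, equal to $0$ on $F$ and to $1$ on $G$. In each of these components choose points at which $\psi$ takes the values $0$, $1/2$ and $1$. Take limits along a nonprincipal ultrafilter on the family of components. We obtain three distinct points. No clopen set separates them, so they lie in one component $C$. One of them is not an endpoint of $C$, and so is interior to $C$. Then infinitely many components meet $C$, which is absurd. \qed

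\begin{center} * \qquad * \qquad * \end{center}

We close with two remarks on the statement of Theorem \ref{main}. Compactness cannot be omitted. The identity map from the Sorgenfrey line to $\mathbb{R}$ cleaves every set, yet the Sorgenfrey line is not orderable.

For compacta, the converse of Theorem \ref{main} is trivial, so the theorem is a characterization of orderability. Whenever a compactum $X$ fails to be orderable, a single partition $X = A \cup B$ witnesses the failure: every continuous map from $X$ into any LOTS identifies a point of $A$ with a point of $B$.

\end{document}
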